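\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\F{\mathbb F}
\newcommand\Fb{\overline{\mathbb F}}
\newcommand\Z{\mathbb Z}
\newcommand\rKh{\widetilde{\mathrm{Kh}}}
\newcommand\rC{\widetilde C}
\newcommand\hC{\widehat C}
\newcommand\hH{\widehat H}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cX{\mathcal X}
\newcommand\cK{\mathcal K}

\begin{document}

\title{Khovanov homology in one quantum grading modulo four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the links in $S^3$ whose reduced Khovanov homology is supported in a single quantum grading modulo four. They are the unknot and the iterated connected sums of Hopf links. For knots, this is a recent theorem of Cheng. The passage to links rests on an action of an exterior algebra on Khovanov homology, which we show to be free under this hypothesis. The corresponding statement for the Jones polynomial is false.
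\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology~\cite{Kh} detects the unknot, by a theorem of Kronheimer and Mrowka~\cite{KM}. Cheng~\cite{Cheng} has recently shown that very little of the invariant is needed for this: if the reduced homology of a knot is supported in one quantum grading modulo four, then the knot is trivial. This is the last step in his proof of Shumakovitch's conjecture~\cite{Sh} that every nontrivial knot has $2$-torsion in its Khovanov homology. Our aim is to determine which links satisfy the same condition.

We take coefficients in $\F=\Z/2$, so that the reduced homology $\rKh(L)$ does not depend on a basepoint. Call $L$ {\em concentrated} if all the quantum gradings in which $\rKh(L)$ is nonzero are congruent modulo four. A {\em tree of unknots} is a link obtained from the unknot by a finite, possibly empty, sequence of connected sums with the Hopf link.

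\begin{theorem}\label{thm:Main}
A link in $S^3$ is concentrated if and only if it is a tree of unknots.
\end{theorem}

By the universal coefficient theorem, a link whose integral reduced homology lies in one quantum grading modulo four is also a tree of unknots.

Xie and Zhang~\cite{XZ} proved that the $n$-component links with $\dim\rKh(L)=2^{n-1}$ are the split unions of trees of unknots. Like them, we first find spanning disks for the components and then rule out cycles of linked components. Their argument uses the fact that minimal rank is inherited by sublinks. Our hypothesis gives no a priori bound on the rank and does not evidently pass to sublinks, so both steps need different methods.

\subsection{Spanning disks}
The first step comes from link Floer homology.

\begin{prop}\label{prop:Disks}
Each component of a concentrated link bounds an embedded disk which meets every other component transversely in at most one point.
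\end{prop}

As in~\cite{Cheng}, we reach Floer homology through Nahm's spectral sequence~\cite{Nahm}. For knots, Cheng then appeals to a theorem of Wang, that knot Floer homology is nonzero in its next-to-top Alexander grading (see~\cite[Proposition 2.6]{Cheng}; the fibered case is due to Baldwin and Vela-Vick~\cite{BVV}). We argue directly with band moves in grid diagrams.

\subsection{An exterior algebra}\label{subsec:Exterior}
Fix a connected diagram of $L=K_1\cup\dots\cup K_n$. At each vertex of the cube of resolutions, the Khovanov complex $(C,d)$ has the algebra generated by one square-zero variable for each circle. An edge of the diagram acts on $C$ through the variable of the circle containing it. Choose an edge on $K_k$, and write $X_k$ for its action. The reduced complex $\rC$ consists of the subalgebras generated by sums of two circle variables (see~\cite{Sh} and~\cite[Section 4]{ORS}). We have
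\begin{equation}\label{eq:Split}
C=\rC\otimes\F[X_1]/(X_1^2),
\end{equation}
and all saddle maps act on the first factor, as do the operators $z_k=X_k+X_1$. We write $(h,q)$ for the homological and quantum gradings, and $[f,g]=fg+gf$.

For a crossing $i$, let $r_i$ be the saddle map from its $1$-resolution back to its $0$-resolution, and let $x_i$ be the sum of the actions of two opposite edges at $i$. These maps commute with one another, and the merge and split formulas give
\[
r_i^2=0,\qquad x_ir_i=0,\qquad [d,r_i]=x_i .
\]
Let $\cX_k$ be the set of crossings between $K_k$ and the other components. Summing along $K_k$ shows that $\sum_{i\in\cX_k}x_i=0$. It follows that
\[
\xi_k=\sum_{i\in\cX_k}r_i
\qquad\text{and}\qquad
e_k=\sum_{\substack{i,j\in\cX_k\\ i<j}}r_ir_j
\]
are commuting chain maps of square zero, of bidegrees $(-1,-2)$ and $(-2,-4)$. The $\xi_k$ are due to Batson and Seed~\cite{BS}. Products of two reverse saddles also appear in work of Sano and of Cheng; see~\cite[Section 4]{Cheng}. The $e_k$ make $\rKh(L)$ a module over
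\[
\Lambda=\F[e_2,\dots,e_n]/(e_2^2,\dots,e_n^2).
\]

\begin{prop}\label{prop:Free}
If $L$ is concentrated, then $\rKh(L)$ is a free $\Lambda$-module.
\end{prop}

We use this to compare $z_2\cdots z_n$ with $e_2\cdots e_n$ in the Batson--Seed deformation of $\rC$. Their ratio is a nonzero polynomial of degree $n-1$ in the deformation parameters, with a linear factor for each linked pair of components. This gives the second step.

\begin{prop}\label{prop:Pairs}
In a concentrated $n$-component link, at most $n-1$ pairs of components have nonzero linking number.
\end{prop}

Shumakovitch's conjecture for links predicts $2$-torsion unless the link is a split union of trees of unknots. We do not prove it here. Cheng shows that a knot without $2$-torsion is concentrated, but this fails for the two-component unlink, and we do not know whether it holds for non-split links. If it does, Theorem~\ref{thm:Main} gives the conjecture for them.

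Section~\ref{sec:Disks} contains the proof of Proposition~\ref{prop:Disks}. Section~\ref{sec:Free}, which is independent of it, contains the proof of Proposition~\ref{prop:Free}. In Section~\ref{sec:Splitting} we deduce Proposition~\ref{prop:Pairs} and Theorem~\ref{thm:Main}, and in Section~\ref{sec:Examples} we give two examples.

\section{Existence of spanning disks}\label{sec:Disks}

In this section we cut a spanning surface along an arc, and follow the effect on the top Alexander grading. We use the standard conventions for grid diagrams~\cite{MOS,OSS}.

\subsection{Grid complexes}
Assign a weight in a commutative $\F$-algebra to each square of a grid. Let $\partial$ count empty rectangles between grid states, each multiplied by the weights of the squares it covers. In $\partial^2$ all terms cancel except for the thin annuli, so
\begin{equation}\label{eq:Square}
\partial^2=\sum_{\text{rows and columns }\rho}\ \ \prod_{s\subset\rho}\operatorname{weight}(s).
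\end{equation}

Let $G$ be a grid diagram of an oriented link $L$, and let $K\subset L$ be a nonempty sublink. Let $S$ be the polynomial ring over $\F$ with a variable $u_l$ for each component $K_l$ not in $K$. Give weight $U$ to the $O$'s of $K$, weight $V$ to the $X$'s of $K$, weight $u_l$ to all markings of $K_l$, and weight $1$ to unmarked squares. This defines a complex $\mathcal C(G,K)$ over $S[U,V]$. Setting $U=V=0$ gives a complex $\hC(G,K)$, with homology $\hH(G,K)$. The coefficients of $U$ and of $V$ in $\partial$ induce endomorphisms $\Phi$ and $\Psi$ of $\hH(G,K)$.

Let $w$ be the winding number of the projection of $K$ around lattice points, with the sign for which $w(NW)+w(SE)-w(NE)-w(SW)=1$ at the corners of each $X$ of $K$. We use the symmetrized Alexander grading of $K$,
\begin{equation}\label{eq:Alexander}
A(\mathbf x)=-\sum_{p\in\mathbf x}w(p)+\frac18\sum_{\text{marked squares }s}\ \sum_{\text{corners }p\text{ of }s}w(p).
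\end{equation}
The differential preserves $A$ if $U$, $V$ and $u_l$ have degrees $-1$, $1$ and $0$.

A {\em spanning surface} for $K$ is a compact oriented surface $\Sigma$ without closed components, with oriented boundary $K$, and transverse to $L-K$. Put
\[
c(\Sigma)=|\Sigma\cap(L-K)|-\chi(\Sigma).
\]

\begin{lemma}\label{lem:Top}
Let $N$ be the number of $X$'s on $K$. The highest $A$-grading in which $\hH(G,K)$ is nonzero is $\frac12(N+\min_\Sigma c(\Sigma))$.
\end{lemma}

\begin{proof}
In each $A$-grading, $\hC(G,K)$ is a finitely generated free complex over $S$. It is graded by the average of the two Maslov gradings, with each $u_l$ in degree $-1$. Hence it is acyclic exactly when its reduction modulo all the $u_l$ is. This reduction is the fully blocked grid complex. If $K$ has $k$ components, its homology is a sum of copies of $\widehat{HFL}(L)$, tensored with $N-k$ copies of a two-dimensional space in $A$-gradings $\pm\frac12$~\cite{MOS}.

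By~\cite[Theorem 1.1]{OSThurston}, applied to the class which is $1$ on the meridians of $K$ and $0$ on the others, the top $A$-grading of $\widehat{HFL}(L)$ is $\frac12(k+\min c)$. That theorem is stated for links without split unknotted components. Adding such a component changes neither the top grading nor $k+\min c$.
\end{proof}

\begin{lemma}\label{lem:Parity}
If $L$ is concentrated and $K=K_1$ is any one of its components, then $\Phi=\Psi=0$ on $\hH(G,K)$.
\end{lemma}

\begin{proof}
Up to homotopy equivalence over $S[U,V]$, the complex $\mathcal C(G,K)$ is a direct sum of copies of the analogous complex for a Heegaard diagram with two basepoints on each component. Indeed, an extra pair of basepoints, carrying the same variables as the others on its component, doubles the complex~\cite{MOS,Zemke}. So we may work with such a diagram.

Its homology at $U=V=0$ is Nahm's reduced unoriented link Floer homology. This has a relative $\Z/2$-grading by the total Alexander grading, with the $u_l$ odd. By~\cite[Theorem 1.2 and Corollary 11.17]{Nahm}, it is the limit of a spectral sequence starting at the reduced Khovanov homology of the mirror of $L$, and the $\Z/2$-grading is induced by $q/2$. The mirror is concentrated by duality, so the limit lies in one $\Z/2$-grading. Both $\Phi$ and $\Psi$ change this grading.
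\end{proof}

Suppose that the row and the column of a square $s$ both belong to $K$. Let $\Theta_s$ be the part of the differential of $\hC(G,K)$ which counts rectangles covering $s$. It is a chain map, as one sees by multiplying the weight of $s$ by a new variable in Equation~\eqref{eq:Square}. This is a grid version of the homological action of~\cite{Ni}.

\begin{lemma}\label{lem:Theta}
The action of $\Theta_s$ on $\hH(G,K)$ depends only on the unordered pair of components to which the row and column of $s$ belong.
\end{lemma}

\begin{proof}
Write $\Theta_{ij}$ for the square in row $i$ and column $j$. Two rows and two columns determine four squares, whose centers are the corners of a box $Z$. For any rectangle $\rho$, the number of corners of $Z$ in $\rho$ has the same parity as the number of corners of $\rho$ in $Z$. Thus $\mathbf x\mapsto|\mathbf x\cap Z|\,\mathbf x$ is a null-homotopy of
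\[
\Theta_{ij}+\Theta_{ij'}+\Theta_{i'j}+\Theta_{i'j'}.
\]
Also $\Theta_s=0$ if $s$ contains a marking of $K$. Taking $j,j'$ to be the columns of the two markings in row $i'$, we get $\Theta_{ij}=\Theta_{ij'}$ on homology. So the column matters only through its component, and likewise the row. In particular the action is zero if the two components agree. Symmetry now follows from the displayed relation.
\end{proof}

\subsection{Band moves}
A {\em block} in $G$ is a $2\times2$ array of squares containing two diagonally opposite $X$'s of $K$ and no other markings. To {\em switch} the block is to move these $X$'s to the other diagonal. We keep the letter $K$ for the sublink of the new link formed by the same markings.

If the segments leaving the two $X$'s point away from the block, then the switch is surgery on an orientation-compatible band. Any collection of disjoint such bands can be realized in this way. Namely, isotope a small ball around each band to this local model, and then make the rest of the projection rectilinear, keeping the two rows and the two columns of each model adjacent.

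\begin{lemma}\label{lem:Band}
Let $G'$ be obtained from $G$ by switching a block. Suppose that $\hH(G,K)$ vanishes in gradings above $t$, and that $\hH(G',K)$ vanishes in gradings above $t-\frac12$. Let $s$ be a square of the block which is marked in $G$, and let $s'$ be the other square of the block in the same row.
\begin{enumerate}
\item[(a)] The map $\Theta_{s'}$ is zero on $\hH(G,K)_t$.
\item[(b)] If $\hH(G,K)_t\ne0$ and $\Phi=\Psi=0$ on $\hH(G,K)$, then $\Theta_s$ is nonzero on $\hH(G',K)_{t-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in the proof of the skein sequence in~\cite{OSS}, divide the states into two classes, according to whether they contain the center $o$ of the block. A rectangle between states of the same class covers equally many squares on the two diagonals of the block. A rectangle between states of different classes covers exactly one square of the block, and the diagonal containing that square depends only on the class of the initial state. We can therefore name the spans of the two classes $\cP$ and $\cQ$, in such a way that
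\[
\partial_G=\partial_{\cP}+\partial_{\cQ}+f+Vg,\qquad
\partial_{G'}=\partial_{\cP}+\partial_{\cQ}+Vf+g,
\]
with $f\colon\cQ\to\cP$ and $g\colon\cP\to\cQ$. Let $f_1$ be the part of $f$ covering $s'$, and $g_1$ the part of $g$ covering $s$. Then $\Theta_{s'}=f_1$ on $\hC(G,K)$, and $\Theta_s=g_1$ on $\hC(G',K)$.

The grading $A'$ for $G'$ equals $A-\frac12$ on $\cP$ and $A+\frac12$ on $\cQ$. By symmetry, it suffices to check this when the $X$'s of $G$ are northwest and southeast of $o$, so that $\cQ$ consists of the states containing $o$. The switch then lowers $w(o)$ by $1$, leaves the other values of $w$ alone, and lowers the double sum in Equation~\eqref{eq:Alexander} by $4$.

Set $U=V=0$, and grade $\cP$ and $\cQ$ by $A$. By hypothesis, $f\colon\cQ_j\to\cP_j$ is a quasi-isomorphism for $j>t$, and $g\colon\cP_{j+1}\to\cQ_j$ is one for $j\ge t$. Since the gradings are bounded, descending induction gives
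\begin{equation}\label{eq:Vanish}
H(\cP_j)=0\quad(j>t),\qquad H(\cQ_j)=0\quad(j\ge t).
\end{equation}
Hence $\hH(G,K)_t=H(\cP_t)$. As $f_1$ vanishes on $\cP$, this proves (a).

For (b), note that $\Psi$ followed by projection to $H(\cQ_{t-1})$ is the map induced by $g$ on $H(\cP_t)$. So this map is zero. Choose a cycle $x\in\cP_t$ with $[x]\ne0$. Since $gx$ is a boundary, $x$ extends to a cycle of $\hC(G',K)$ in grading $t-\frac12$, and $\Theta_s$ takes this cycle to $g_1x$. Suppose that (b) fails. Then $[g_1x]\in H(\cQ_{t-1})$ lies in the image of $H(\cP_t)$ under $g$, so $[g_1x]=0$.

Now restore $U$, keeping $V=0$, and call the resulting complexes $\cP[U]$ and $\cQ[U]$. Give $s$ and $s'$ independent weights $a$ and $b$, and give the other two squares of the block weight zero. The right side of Equation~\eqref{eq:Square} becomes $abU$. The coefficients of $a$, $b$ and $ab$ show that $g_1$ and $f_1$ are chain maps, and that
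\[
f_1g_1\simeq U\quad\text{on }\cP[U].
\]
By Equation~\eqref{eq:Vanish}, the projections $\cP[U]_t\to\cP_t$ and $\cQ[U]_{t-1}\to\cQ_{t-1}$ are surjective quasi-isomorphisms. Thus $x$ lifts to a cycle $\tilde x$, and $g_1\tilde x$ is a boundary. Consequently $U\tilde x=\partial v$ for some $v\in\cP[U]$. Since $\cP[U]$ is a subcomplex of $\mathcal C(G,K)/V$, the reduction of $v$ modulo $U$ is a cycle whose class is taken by $\Phi$ to $[x]$. This contradicts $\Phi=0$.
\end{proof}

To handle two intersections with the same component, we need to add a meridian. Let $G$ be a grid diagram of a link with distinct components $K^\circ$ and $K_2$, and possibly others. A {\em site} is a marking $M$ of $K_2$, together with an $X$ of $K^\circ$ in the square immediately to its northeast, such that the segments at $M$ run south and west and those at the $X$ run north and east.

Divide the row and the column of $M$ into three, keeping their markings in the middle. In the resulting $3\times3$ array around $M$, put $X$'s in the northeast and southwest corners and $O$'s in the other two corners. The new diagram $G_\mu$ has an extra component $\mu$, a meridian of $K_2$. The sign of its linking number with $K_2$ depends on whether $M$ is an $X$ or an $O$. The northeast $X$ of $\mu$ and the given $X$ of $K^\circ$ form a block, and switching it is a band sum of $K^\circ$ with $\mu$.

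\begin{lemma}\label{lem:Meridian}
Let $A^\circ$ and $A^\mu$ be the Alexander gradings of $K^\circ$ and $\mu$. Then $A^\mu\le1$, and the summand of $\hH(G_\mu,K^\circ\cup\mu)$ with $A^\mu=1$ is isomorphic to $\hH(G,K^\circ\cup K_2)$. The isomorphism preserves $A^\circ$, and identifies the operator $\Theta$ of the pair $\{K^\circ,\mu\}$ with that of the pair $\{K^\circ,K_2\}$.
\end{lemma}

\begin{proof}
By Equation~\eqref{eq:Alexander}, $A^\mu(\mathbf x)+1$ is the number of corners of $M$ which belong to $\mathbf x$. So a state with $A^\mu=1$ is a state of $G$ together with one of the two diagonal pairs of corners of $M$. The same equation shows that it has the same $A^\circ$ as that state of $G$.

There are two kinds of rectangle between such states which avoid the markings of $\mu$. Those which fix the two new points correspond to the rectangles in $G$ avoiding $M$. Those which move both are the square $M$ in one direction, and the remainders of its row and of its column in the other. All three of these have weight $u_2$, so the last two cancel.

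Our summand is therefore the mapping cone of multiplication by $u_2$ on the complex obtained from $\hC(G,K^\circ)$ by giving $M$ weight zero. It projects quasi-isomorphically to the cokernel, which is $\hC(G,K^\circ\cup K_2)$. Let $s$ be the square in the right-hand column of $\mu$ and the row of the given $X$ of $K^\circ$. Only rectangles of the first kind cover $s$. Hence the projection carries $\Theta_s$ to the operator of the square of $G$ directly above $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Disks}]
Let $K=K_1$ be any component of $L$. Among its spanning surfaces which minimize $c$, choose one, $\Sigma$, with the fewest intersections with $L-K$. All intersections of $\Sigma$ with a given component have the same sign. Otherwise we could remove two consecutive ones by adding a tube, without changing $c$.

Suppose that $\Sigma$ has positive genus. Cut it along a non-separating arc, and then along a disjoint arc joining the two resulting boundary components. Choose both arcs to miss $L-K$. Realize the two band moves by blocks in a grid diagram $G$, and let $G'$ and $G''$ be the results of switching the first block and both blocks. Let $t$ be the top grading of $\hH(G,K)$. Each cut lowers $c$ by one, so by Lemma~\ref{lem:Top} the homologies for $G'$ and $G''$ vanish above $t-\frac12$ and $t-1$ respectively.

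In $G'$ the sublink $K$ has two components, and each block has one $X$ on each of them. By Lemma~\ref{lem:Theta}, the unmarked squares of both blocks give the same operator on $\hH(G',K)_{t-1/2}$. It is nonzero by Lemmas~\ref{lem:Parity} and~\ref{lem:Band}(b), applied to $G$ and $G'$. It is zero by Lemma~\ref{lem:Band}(a), applied to $G'$ and $G''$. Hence $\Sigma$ is a disk.

Let $p=|\Sigma\cap(L-K)|$, and suppose that two of these points lie on $K_2$. Cut $\Sigma$ along an arc which separates the first point from all the other intersections. This presents $L$ as a band sum of a link $J$ with a meridian $\mu_1$ of $K_2$. The band is attached to a component $K^\circ$ of $J$ which bounds a disk with $p-1$ intersection points.

Next, push $K^\circ$ across $K_2$ along an arc in this disk ending at the second point. In the resulting link $L^*$, the corresponding component bounds a disk with $p-2$ intersection points. This crossing change is a band sum of $K^\circ$ with a meridian $\mu_2$ of $K_2$, oriented oppositely to $\mu_1$. We may take each $\mu_i$ to bound a small disk missing the disk of $K^\circ$.

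Each band and its meridian lie in a small ball, and the configuration in this ball is determined by the linking number of $\mu_i$ with $K_2$. We can therefore choose one grid diagram $G$ of $J$ with two sites, such that switching the block in $G_{\mu_1}$ gives $L$ and switching the block in $G_{\mu_2}$ gives $L^*$. Let $N$ be the number of $X$'s on $K^\circ$, and put $t'=\frac12(N+p)$. By Lemma~\ref{lem:Top}:
\begin{itemize}
\item the top grading for the diagram of $L$ is $t'+\frac12$;
\item the top grading of each $\hH(G_{\mu_i},K^\circ\cup\mu_i)$ is at most $t'$;
\item the top grading for the diagram of $L^*$ is at most $t'-\frac12$.
\end{itemize}
Lemma~\ref{lem:Band} shows that the operator of the pair $\{K^\circ,\mu_i\}$ in grading $t'$ is nonzero for $i=1$ and zero for $i=2$.

On the other hand, $\hC(G_{\mu_i},K^\circ)$ is acyclic for $A^\circ>t'-1$ by Lemma~\ref{lem:Top}, and it remains so when the variable of $\mu_i$ is set to zero. Thus the homology in grading $A^\circ+A^\mu=t'$ has $A^\circ=t'-1$ and $A^\mu=1$. By Lemmas~\ref{lem:Theta} and~\ref{lem:Meridian}, both operators are identified with the operator of the pair $\{K^\circ,K_2\}$ on $\hH(G,K^\circ\cup K_2)$ in grading $A^\circ=t'-1$. This is a contradiction.
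\end{proof}

\section{Freeness of the exterior action}\label{sec:Free}

To prove Proposition~\ref{prop:Free}, we produce operators $w_l$ on $\rKh(L)$ with $[e_k,w_l]=\delta_{kl}$. They come from a resolution of the Khovanov complex due to Ballinger~\cite{Ballinger}. We follow the description given for knots in~\cite[Section 3]{Cheng}. For links, this resolution carries some additional derivations.

We may assume that $n\ge2$. Let the diagram have $m$ crossings. Let $R$ be the polynomial ring over $\F$ on its edges, modulo the chosen edge of $K_1$ and the sum of the four edges at each crossing. As the diagram is connected, $R$ is a polynomial ring in $m$ variables. We write $z_l\in R$ for the chosen edge of $K_l$. Suppose that the edges at crossing $i$ are $a,b,a',b'$ in cyclic order, and that the $0$-resolution joins $a$ to $b$. Put
\[
\lambda_i^0=a+b,\qquad \lambda_i^1=a+b',\qquad x_i=\lambda_i^0+\lambda_i^1=a+a'.
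\]
Then $x_i\lambda_i^0\lambda_i^1=a^3+b^3+(a')^3+(b')^3$. Every edge has two ends, so $\sum_ix_i\lambda_i^0\lambda_i^1=0$. As before, $\sum_{i\in\cX_k}x_i=0$.

Let $\cK$ be the direct sum, over $\sigma\in\{0,1\}^m$, of copies of $R[c_1,\dots,c_m]/(c_i^2+x_i)$. Each copy is free over $R$ on the square-free monomials $c^\alpha$. Let $E_i$ be the identity map from each copy with $\sigma_i=0$ to the adjacent copy with $\sigma_i=1$, and let $F_i$ be the identity map in the opposite direction. Both are zero on the remaining copies. Define $R$-linear maps
\[
D=\sum_ic_iE_i,\qquad \tilde r_i=c_iF_i,\qquad
Q(c^\alpha)=\sum_i\lambda_i^{\sigma_i+\alpha_i}\,c_i\,c^\alpha\quad\text{at the vertex }\sigma,
\]
where the superscript is read modulo two. Then $Q^2=\sum_i x_i\lambda_i^0\lambda_i^1=0$ and $D^2=0$. Since $c_iE_i$ and $c_iF_i$ preserve the parity of $\sigma_i+\alpha_i$, while $F_i$ changes it, we have
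\begin{equation}\label{eq:Commutators}
[Q,D]=[Q,\tilde r_i]=0,\qquad [Q,F_i]=x_i\tilde r_i,\qquad [D,F_i]=c_i,\qquad [D,\tilde r_i]=x_i.
\end{equation}
Give the $c_i$ weight one and the edges weight two. Up to overall shifts, put $h=|\sigma|$ and $q=|\sigma|-\text{weight}$. Then $Q$ and $D$ have bidegrees $(0,-3)$ and $(1,0)$.

\begin{lemma}\label{lem:Resolution}
There is an isomorphism of bigraded complexes $(H(\cK,Q),D)\cong(\rC,d)$, under which $\tilde r_i$ induces $r_i$ and multiplication by $z_l$ induces the operator $z_l$.
\end{lemma}

\begin{proof}
Suppose that the resolution $\sigma$ has $k$ circles besides the one through the chosen edge of $K_1$. The quotient $R_\sigma$ of $R$ by the forms $\lambda_i^{\sigma_i}$ is the polynomial ring on these $k$ circles. So the span of these forms has a basis $\lambda_1,\dots,\lambda_{m-k}$.

Identify the summand at $\sigma$ with $R\otimes\bigwedge^*\F^m$, using the square-free monomials. Then $Q$ is the sum of the wedge product with $\sum_i\lambda_i^{\sigma_i}c_i$ and the contraction with the functional $\varphi(c_i)=x_i\lambda_i^{1+\sigma_i}$. Choose a basis $b_1,\dots,b_m$ of $\F^m$ such that $\sum_i\lambda_i^{\sigma_i}c_i=\sum_{j\le m-k}\lambda_jb_j$.

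Taking the coefficient of $b_1\wedge\dots\wedge b_{m-k}$ and reducing to $R_\sigma$ gives a chain map to the Koszul complex of the elements $\varphi(b_j)\in R_\sigma$ with $j>m-k$. It is a quasi-isomorphism. To see this, filter by polynomial degree minus exterior degree. The filtration is finite in each weight, and its associated graded differential is the wedge product, which is the Koszul differential of the regular sequence $(\lambda_j)$.

The relation $Q^2=0$ says that $\sum_{j\le m-k}\lambda_j\varphi(b_j)=0$. Hence $\varphi(b_j)$ vanishes in $R_\sigma$ for $j\le m-k$. In $R_\sigma$ we have $\varphi(c_i)=x_i^2$, and the $x_i$ span the linear forms because the diagram is connected. The remaining $k$ elements $\varphi(b_j)$ thus form a basis for the span of the squares of the circle variables. So the homology at $\sigma$ is the quotient of $R_\sigma$ by these squares, on a generator $v_\sigma$ of weight $m-k$. This is the summand of $C/X_1C\cong\rC$ at $\sigma$.

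Finally, suppose that changing $\sigma$ at $i$ merges two circles and gives $\sigma'$. By weight, multiplication by $c_i$ takes $v_\sigma$ to $v_{\sigma'}$ or to zero. Returning to $\sigma$ by another multiplication by $c_i$ gives $x_iv_\sigma\ne0$. Therefore the two $R$-linear maps are $v_\sigma\mapsto v_{\sigma'}$ and $v_{\sigma'}\mapsto x_iv_\sigma$, which are the merge and the split.
\end{proof}

For $k\ge2$, let $\partial_k$ be the derivation which takes the edges of $K_k$ to $1$ and all other edges to $0$. It respects the relations of $R$ and kills each $x_i$, so it extends to $\cK$ with $\partial_kc_i=0$. Define
\[
\tilde e_k=\partial_k+\sum_{i\in\cX_k}F_i+\sum_{\substack{i,j\in\cX_k\\ i<j}}\tilde r_i\tilde r_j .
\]

\begin{lemma}\label{lem:Weyl}
For $k,l\ge2$, we have $[Q+D,\tilde e_k]=0$ and $[\tilde e_k,z_l]=\delta_{kl}$.
\end{lemma}

\begin{proof}
Both $\partial_k\lambda_i^0$ and $\partial_k\lambda_i^1$ equal $1$ for $i\in\cX_k$, and $0$ otherwise. Using Equation~\eqref{eq:Commutators}, and summing over indices in $\cX_k$, we find
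\[
[Q+D,\tilde e_k]=\sum_ic_i+\sum_i(x_i\tilde r_i+c_i)+\sum_{i\ne j}x_i\tilde r_j
=\Big(\sum_ix_i\Big)\Big(\sum_j\tilde r_j\Big)=0.
\]
The second identity holds because all terms of $\tilde e_k$ other than $\partial_k$ are $R$-linear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Free}]
The maps $Q+D$, $z_l$ and $\tilde e_k$ are homogeneous for the grading $3h-q$, of degrees $3$, $2$ and $-2$. In the complex $(\cK,Q+D)$, cancel first the part of the differential which preserves $h$, and then the part which raises $h$ by one. By Lemma~\ref{lem:Resolution}, what remains is $\rKh(L)$, with a differential $d'$ which raises $h$ by at least two. The cancellation gives chain maps $\iota\colon\rKh(L)\to\cK$ and $\pi\colon\cK\to\rKh(L)$ which do not lower $h$, with
\[
\pi\iota=1,\qquad \iota\pi=1+[Q+D,T].
\]
Here $T$ lowers $h$ by at most one, and all the maps are homogeneous for $3h-q$.

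Put $z_l'=\pi z_l\iota$ and $e_k'=\pi\tilde e_k\iota$. The first map does not lower $h$. The second lowers $h$ by at most two, and its component of $h$-degree $-2$ is $e_k$. By Lemma~\ref{lem:Weyl},
\begin{equation}\label{eq:Transferred}
[e_k',z_l']=\delta_{kl}+[d',T'],\qquad T'=\pi(\tilde e_kTz_l+z_lT\tilde e_k)\iota,
\end{equation}
where $T'$ lowers $h$ by at most three.

The components of $d'$ and $z_l'$ of $h$-degree $j$ have $q$-degrees $3j-3$ and $3j-2$. Since $L$ is concentrated, they vanish unless these degrees are divisible by four. Thus $d'$ raises $h$ by at least five, and $z_l'$ raises $h$ by at least two. Let $w_l$ be the component of $z_l'$ of $h$-degree two. The part of Equation~\eqref{eq:Transferred} of $h$-degree zero reads
\[
[e_k,w_l]=\delta_{kl}.
\]

For $I\subset\{2,\dots,n\}$, write $e_I=\prod_{k\in I}e_k$. Taking the commutator of $w=w_2\cdots w_n$ with each $e_k$ in turn gives $\sum_Ie_I\,w\,e_{I^c}=1$. Hence
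\[
v\longmapsto\sum_Ie_I\otimes w\,e_{I^c}\,v
\]
is a section of the multiplication map $\Lambda\otimes\rKh(L)\to\rKh(L)$. It is $\Lambda$-linear for the action on the first factor. So $\rKh(L)$ is projective over the local ring $\Lambda$, and therefore free.
\end{proof}

\section{Link splitting}\label{sec:Splitting}

We now combine the two preceding sections. Extend scalars to the algebraic closure $\Fb$. For $y=(y_2,\dots,y_n)\in\Fb^{\,n-1}$, put $y_1=0$ and
\[
d_y=d+\sum_ky_k\xi_k .
\]
This is the differential of Batson and Seed. Write $\rC_y$ for $(\rC,d_y)$. In the grading $\ell=h-q$, the differential $d_y$ has degree one, and the $e_k$ and $z_k$ are chain maps of degree two.

We use the following result from~\cite{BS}. Partition $L$ into sublinks according to the value of $y_k$. Then $H(C,d_y)$ is isomorphic to the Khovanov homology of the split union of these sublinks, up to a shift of $\ell$.

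This isomorphism respects the actions of the $X_k$. Indeed, it is composed of Reidemeister maps, which are local, and of crossing change maps, which rescale the resolutions at one crossing. These commute with the action of any edge away from the move. Moreover the chosen edge can be moved along its component, because $[d_y,r_i]=x_i$.

For the rest of the section, $L$ is concentrated and $n\ge2$. Let $\Omega\subset\Fb^{\,n-1}$ be the open set on which at most one of the equalities $y_k=y_l$, with $1\le k<l\le n$, holds. Its complement has codimension at least two.

\begin{lemma}\label{lem:Fibers}
For $y\in\Omega$, the Poincar\'e polynomial of $H(\rC_y)$ in the grading $\ell$ is a monomial times $(1+t^2)^{n-1}$. The operator $z_2\cdots z_n$ is nonzero if the $y_k$ are distinct. It is zero if $y_k=y_l$ for a pair of components with nonzero linking number.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Disks}, the components are unknots, and any two of them form an unlink or a Hopf link. The split union associated with $y$ is therefore an unlink, or the split union of a Hopf link and an unlink. Together with Equation~\eqref{eq:Split}, this gives the Poincar\'e polynomial.

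The same equation shows that $z_2\cdots z_n$ is nonzero on reduced homology exactly when $X_1\cdots X_n$ is nonzero on unreduced homology. This holds for the unlink. It fails if $K_k\cup K_l$ is a Hopf link in the split union, since then $X_k=X_l$ on homology.
\end{proof}

\begin{lemma}\label{lem:RankOne}
For $y\in\Omega$, the $\Lambda$-module $H(\rC_y)$ is free of rank one.
\end{lemma}

\begin{proof}
Regard $\rC_y$ as a differential graded module over $\Lambda$, whose generators have degree two. It has a minimal semifree resolution (see for example~\cite{FHT}). This is a quasi-isomorphism $\Lambda\otimes W\to\rC_y$, where the differential of the source takes values in $(e_2,\dots,e_n)\otimes W$. In particular, $W=H(\Fb\otimes_\Lambda^{\mathbf L}\rC_y)$.

We claim that $W$ is finite-dimensional. It is the homology of $\Gamma\otimes\rC$ with differential $d_y+\sum_ka_ke_k$, where $\Gamma$ is the graded dual of $\Fb[a_2,\dots,a_n]$. This complex is finite-dimensional in each $\ell$-degree. Extend $q$ to it so that the terms $a_ke_k$ preserve $q$. The terms $y_k\xi_k$ then lower $q$, so $\dim W$ is at most the corresponding dimension for $y=0$. For $y=0$, the module $\rC$ has free homology by Proposition~\ref{prop:Free}, and so it is quasi-isomorphic to a free module of finite rank. This proves the claim.

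Let $v$ and $v'$ be nonzero elements of $W$ of lowest and highest degree. By minimality and degree considerations, $v$ and $e_2\cdots e_nv'$ are cycles which are not boundaries. By Lemma~\ref{lem:Fibers}, their degrees differ by at most $2(n-1)$. Hence $W$ lies in a single degree, and the differential of $\Lambda\otimes W$ is zero. Comparing dimensions gives $\dim W=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Pairs}]
The dimension of $H(\rC_y)$ in each degree is upper semicontinuous in $y$, and the total dimension is constant on the irreducible variety $\Omega$. So each of these dimensions is constant, and the homology groups form vector bundles over $\Omega$. The lowest and highest nonzero ones are line bundles. By Lemma~\ref{lem:RankOne}, the map $e_2\cdots e_n$ is an isomorphism between them. There is thus a regular function $\psi$ on $\Omega$ such that
\[
z_2\cdots z_n=\psi(y)\,e_2\cdots e_n\qquad\text{on }H(\rC_y).
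\]
Since the complement of $\Omega$ has codimension at least two, $\psi$ is a polynomial.

Shift $q$ so that it is even. For $\tau\in\Fb^{\,*}$, conjugation by $\tau^{-q/2}$ takes $d_y$ to $d_{\tau y}$, multiplies each $z_k$ by $\tau$, and multiplies each $e_k$ by $\tau^2$. Hence $\psi(\tau y)=\tau^{n-1}\psi(y)$.

By Lemma~\ref{lem:Fibers}, $\psi$ is nonzero, and it is divisible by $y_k+y_l$ whenever $K_k$ and $K_l$ have nonzero linking number. Different pairs give non-proportional linear forms. As $\psi$ has degree $n-1$, there are at most $n-1$ such pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Reduced homology over $\F$ takes connected sums to tensor products. For the Hopf link it has two generators, whose quantum gradings differ by four. So a connected sum of $L_0$ with a Hopf link is concentrated if and only if $L_0$ is. In particular, trees of unknots are concentrated.

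Conversely, let $L$ be concentrated. We induct on the number $n$ of components. If $n=1$, then $L$ is the unknot by Proposition~\ref{prop:Disks}. If $n\ge2$, Proposition~\ref{prop:Pairs} provides a component $K$ which has nonzero linking number with at most one other. By Proposition~\ref{prop:Disks}, $K$ bounds a disk meeting $L-K$ in at most one point.

If this disk missed $L-K$, then $\rKh(L)$ would be the sum of two copies of $\rKh(L-K)$ with quantum gradings differing by two, and $L$ would not be concentrated. So there is exactly one intersection point, and $L$ is a connected sum of $L-K$ with a Hopf link. Then $L-K$ is concentrated, and by induction it is a tree of unknots.
\end{proof}

\section{Examples}\label{sec:Examples}

We end with two small links which show the role of the operators $e_k$. For the positive Hopf link, $\rKh$ has Poincar\'e polynomial $q+t^2q^5$. In the two-crossing diagram, $e_2=r_1r_2$ takes the second generator to the first. The polynomial of Section~\ref{sec:Splitting} is $\psi=y_2$.

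The torus link $T(3,3)$ consists of three fibers of the Hopf fibration. Each bounds a disk meeting the other two once, so the conclusion of Proposition~\ref{prop:Disks} does not by itself characterize trees of unknots, even among non-split links. Its reduced homology has Poincar\'e polynomial
\[
q^4+t^2q^8+t^3q^{10}+t^4q^{10}+2t^4q^{12}.
\]
This group has dimension six, so it is not free over the four-dimensional algebra $\Lambda$. The two generators in quantum grading $10$ cancel in the Euler characteristic, leaving the Jones polynomial $q^4+q^8+2q^{12}$. All of its exponents are divisible by four, so Theorem~\ref{thm:Main} fails with the Jones polynomial in place of Khovanov homology.

\begin{thebibliography}{99}

\bibitem{BVV} J.~A. Baldwin and D.~S. Vela-Vick, {\em A note on the knot Floer homology of fibered knots}, Algebr. Geom. Topol. 18 (2018).

\bibitem{Ballinger} W.~Ballinger, {\em Concordance invariants from the $E(-1)$ spectral sequence on Khovanov homology}, preprint, 2020.

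\bibitem{BS} J.~Batson and C.~Seed, {\em A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015).

\bibitem{Cheng} Z.~Cheng, {\em Khovanov torsion detects the unknot}, arXiv:2612.46750.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C. Thomas, {\em Gorenstein spaces}, Adv. Math. 71 (1988), Appendix.

\bibitem{Kh} M.~Khovanov, {\em A categorification of the Jones polynomial}, Duke Math. J. 101 (2000).

\bibitem{KM} P.~B. Kronheimer and T.~S. Mrowka, {\em Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).

\bibitem{MOS} C.~Manolescu, P.~Ozsv\'ath and S.~Sarkar, {\em A combinatorial description of knot Floer homology}, Ann. of Math. 169 (2009).

\bibitem{Nahm} G.~Nahm, {\em Spectral sequences in unoriented link Floer homology}, arXiv:2505.01914.

\bibitem{Ni} Y.~Ni, {\em Homological actions on sutured Floer homology}, Math. Res. Lett. 21 (2014).

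\bibitem{ORS} P.~Ozsv\'ath, J.~Rasmussen and Z.~Szab\'o, {\em Odd Khovanov homology}, Algebr. Geom. Topol. 13 (2013).

\bibitem{OSS} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, {\em Grid homology for knots and links}, Math. Surveys Monogr. 208, Amer. Math. Soc., 2015.

\bibitem{OSThurston} P.~Ozsv\'ath and Z.~Szab\'o, {\em Link Floer homology and the Thurston norm}, J. Amer. Math. Soc. 21 (2008).

\bibitem{Sh} A.~Shumakovitch, {\em Torsion of Khovanov homology}, Fund. Math. 225 (2014).

\bibitem{XZ} Y.~Xie and B.~Zhang, {\em Classification of links with Khovanov homology of minimal rank}, arXiv:1909.10032.

\bibitem{Zemke} I.~Zemke, {\em Quasistabilization and basepoint moving maps in link Floer homology}, Algebr. Geom. Topol. 17 (2017).

\end{thebibliography}

\end{document}
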